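\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Mutant string links, intersection graphs, and $4$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cA{{\cal A}}
\def\cF{{\cal F}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\cP{{\cal P}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ov}{\overline}
\newcommand{\corank}{\operatorname{corank}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
\noindent We extend the Chmutov--Lando theorem on mutant knots to string links
and links. A canonical string link invariant has a weight system depending only
on Mellor's intersection graph if and only if it is preserved by mutations of
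tangles with unknotted arcs. For knots, we also determine which weight systems
come from $4$-invariants of graphs: they are generated by the standard
representations of $\gl(N)$ and $\so(N)$ and the spin representations. Along the
way we compute Lando's $4$-bialgebra in characteristic zero and prove that it is
spanned by intersection graphs.
\end{abstract}

\section{Introduction}

Our terminology for finite order invariants, chord diagrams, weight systems and
the Kontsevich integral $Z$ is that of~\cite{CDM}. Links and string links are
oriented. The strings of a string link are numbered, and the components of a link
are not. An invariant of the form $w\circ Z$, where $w$ is a complex weight
system, is called {\it canonical}.

Suppose a ball meets a string link or a link in two arcs and, possibly, some
closed components. Identify it with a round ball so that the four endpoints are
the vertices of a regular tetrahedron. A {\it mutation} applies one of the three
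half-turns of the tetrahedron to the tangle in the ball, and then reverses all
orientations in the ball if they no longer match those outside. We call a mutation
of a string link {\it unknotted} if each of the two arcs, taken without the other,
is unknotted in the ball.

Chmutov and Lando~\cite{CL} proved that the weight system of a finite order knot
invariant preserved by mutations is a function of the intersection graph. The
converse, for canonical invariants, is due to T.~Le (see~\cite{CDM}). Chmutov and
Lando asked whether their theorem has an analog for the following graphs,
introduced by Mellor~\cite{M1} and studied in~\cite{M2} in the case of trees.

Let $D$ be a chord diagram on $k$ strings. The vertices of its {\it intersection
graph} $\Gamma(D)$ are the chords, each labeled by the pair $\{i,j\}$ of strings
carrying its ends. There is an arrow from $u$ to $v\ne u$ if an odd number of pairs
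(end of $u$, end of $v$) lie on a common string in this order. A chord is {\it
mixed} if $i\ne j$. Erasing the labels of the chords that are not mixed, we get
the {\it reduced graph} $\ov\Gamma(D)$. For diagrams on several circles, the role
of the intersection graph is played by the {\it delta-matroid}~\cite{LZ}, whose
definition is recalled in Sec.~\ref{s:circles}.

\begin{theorem}\label{main}
Let $v$ be a finite order invariant with values in an abelian group, and let $w$
be its weight system.
\begin{itemize}
\item[\rm(a)] If $v$ is an invariant of $k$-string links preserved by unknotted
mutations, then $w(D)$ depends only on $\Gamma(D)$.
\item[\rm(b)] If $v$ is an invariant of $k$-string links preserved by all
mutations, then $w(D)$ depends only on $\ov\Gamma(D)$.
\item[\rm(c)] If $v$ is an invariant of $k$-component links preserved by all
mutations, then $w(D)$ depends only on the delta-matroid of $D$.
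\end{itemize}
For canonical invariants, the converse holds in each of the three cases.
\end{theorem}

Part (a) answers the question of Chmutov and Lando. For $k=1$ it gives their
conclusion using unknotted mutations only. For $k\ge2$ the distinction between (a)
and (b) is essential. Indeed, the second Conway coefficient of the first string has
a weight system depending only on $\Gamma(D)$, but a mutation can carry a small
trefoil from the first string to the second. The combinatorial half of (c) is
essentially a theorem of Moffatt and Oh~\cite{MO}.

For knots, one would like a stronger conclusion: that $w$ is induced by a {\it
$4$-invariant}, that is, by a function on all graphs satisfying Lando's $4$-term
relation~\cite{L}. This is false in general, and the next theorem says exactly when
it holds. Here weight systems are complex valued, and the one-term relation is not
imposed.

\begin{theorem}\label{four}
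A weight system on the circle is induced by a $4$-invariant of graphs if and only
if it is a polynomial in the homogeneous components of the weight systems of the
standard representations of $\gl(N)$ and $\so(N)$ and the spin representations of
$\so(N)$. Such a $4$-invariant is unique.
\end{theorem}

The first two families correspond to the HOMFLY and Kauffman polynomials.
Uniqueness means that, modulo $4$-term relations, every graph is a linear
combination of intersection graphs. This solves, in characteristic zero, a problem
of Lando; according to~\cite[Sec.~1.3]{KL}, it had been checked for graphs with at
most $8$ vertices.

We prove Theorem~\ref{main} in Section~\ref{s:proof}. In Section~\ref{s:Lie} we
prove Theorem~\ref{four} and apply the result to the $\sL(2)$ weight system.

\section{Proof of the mutation theorem}\label{s:proof}

\subsection{Chord diagrams with the same reduced graph}

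We record the chord ends on an arc by a word. A bar over a word denotes reversal.

\begin{definition}
A {\it share} in a diagram on strings, or on one circle, is a pair of disjoint arcs
whose union contains both ends or no end of each chord. If the arcs carry the words
$(X_1,X_2)$, then a {\it mutation} replaces this pair by $(X_2,X_1)$,
$(\ov X_1,\ov X_2)$ or $(\ov X_2,\ov X_1)$. An {\it isolated piece} is a single arc
containing both ends or no end of each chord.
\end{definition}

The words may be empty. In particular, reversing an isolated piece, or moving it to
any other place, is a mutation. We start from the following known result.

\begin{lemma}[{\cite[Theorem 2 of the arXiv version]{CL}}]\label{circle}
Mutations of diagrams on a circle preserve the intersection graph. Any isomorphism
between the intersection graphs of two such diagrams is induced by a sequence of
mutations.
\end{lemma}

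In~\cite{CL} the isomorphism is not prescribed, but this is easily arranged. In both
diagrams, add $i+1$ short chords crossing the $i$th chord and nothing else. Every
isomorphism of the enlarged graphs is the prescribed one on the old vertices. Take a
sequence of mutations relating the enlarged diagrams and erase the added chords.

\begin{theorem}\label{reduced}
Two diagrams on $k$ strings have isomorphic reduced graphs if and only if a sequence
of mutations takes one to the other.
\end{theorem}

\begin{proof}
Join the strings of $D$, in the order $1,\dots,k$, into a line, and close the line
to get a diagram $\widehat D$ on a circle. Chords $u,v$ cross in $\widehat D$ if and
only if an odd number of pairs (end of $u$, end of $v$) occur in this order on the
line. The number of such pairs lying on different strings is even unless both chords
are mixed, and in that case it is determined by their labels. Thus
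\begin{itemize}
\item[$(*)$] given the reduced labels, the arrows of $\Gamma(D)$ and the
intersection graph of $\widehat D$ determine each other.
\end{itemize}
A mutation preserves the reduced labels and induces a mutation of $\widehat D$. So
it preserves $\ov\Gamma(D)$.

For the converse, we encode the labels by a rigid {\it frame} $F$. Mark $10k$ points
on a circle, numbered cyclically by $\Z/10k$, and let $F$ consist of the $5k$ chords
$f_i$ joining $2i$ to $2i+3$. Its intersection graph is a cycle. The arcs
$g_j=(j,j+1)$ are called {\it gaps}, and $g_{10},g_{20},\dots,g_{10k}$ are the {\it
main} gaps. The four gaps adjacent to the ends of a frame chord are distinct, and at
most one of them is main.

Call a diagram containing $F$ {\it admissible} if each of its other chords has its
ends either in one gap or in two main gaps. Erasing $F$ and cutting the circle at the
points $10i$, we obtain its {\it projection}, a diagram on $k$ strings. Placing the
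$i$th string of $D$ in $g_{10i}$ gives an admissible diagram $D\cup F$ with
projection $D$.

Suppose $\ov\Gamma(D)=\ov\Gamma(D')$. By $(*)$, the diagrams $D\cup F$ and $D'\cup F$
have the same intersection graph. By Lemma~\ref{circle} they are related by mutations
respecting the names of the chords. The edges of an intersection graph between a
share and its complement form a complete bipartite graph. For a cycle of length at
least $5$, this forces one side to have at most one vertex. Hence each share in the
sequence, or its complement, contains at most one frame chord. A mutation of a share
agrees with a mutation of its complement up to reversal of the whole circle.
Postponing these reversals, we get a sequence from $D\cup F$ to $D'\cup F$ or its
reverse in which every share contains at most one frame chord.

Consider one such mutation of an admissible diagram. If the share contains no frame
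chord, each of its arcs lies in a gap. The result is then admissible, and the
projection undergoes a mutation.

If the share contains one frame chord $f$, it has the form $(X_1fX_2,\,X_3fX_4)$,
where the $X_j$ lie in the four gaps adjacent to the ends of $f$. At most one of these
gaps is main, so each $X_j$ is an isolated piece. The mutation leaves $F$ unchanged,
and permutes and possibly reverses the $X_j$. Again the result is admissible, and the
projection undergoes a sequence of mutations.

The frame, with its chords named, differs from its reverse. So the sequence ends at
$D'\cup F$ itself, and its projection leads from $D$ to $D'$.
\end{proof}

\subsection{Permutation shares}\label{s:perm}

\begin{definition}
A {\it permutation share} is a share each of whose chords has one end on each of the
two arcs.
\end{definition}

A mutation of a permutation share preserves all labels, and hence preserves
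$\Gamma(D)$, by $(*)$. For example, the distinct two-string diagrams $(123,231)$ and
$(231,123)$ have the same graph $\Gamma$. The diagrams $(1212,\emptyset)$ and
$(\emptyset,1212)$ have only the same reduced graph.

Let $\cA_k$ be the abelian group generated by diagrams on $k$ strings modulo the
$4$-term relations. Let $\cM_k$ be its quotient by mutations of permutation shares.
Both are rings under stacking. Recall that in $\cA_k$ an isolated piece can be slid
along its string~\cite{CDM}. In particular, diagrams without mixed chords are central.

\begin{theorem}\label{perm}
Diagrams with isomorphic graphs $\Gamma$ are equal in $\cM_k$.
\end{theorem}

\begin{lemma}\label{normal}
Let $X$ be a diagram on two strings with $m$ mixed chords. In $\cA_2$, it is an
integer combination of diagrams $I_1I_2P$, where $I_j$ lies on the $j$th string and
$P$ is a permutation share with at least $m$ chords.
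\end{lemma}

\begin{proof}
Fix the total number of chords and use downward induction on $m$. Suppose an end of a
non-mixed chord $u$ is next to an end of a mixed chord $v$. Consider the $4$-term
relation in which this end of $u$ takes the four positions next to the ends of $v$. It
shows that transposing the two neighboring ends changes $X$ by the difference of two
diagrams with $m+1$ mixed chords. Such transpositions bring all ends of non-mixed
chords to the beginnings of the strings.
\end{proof}

Write $D=Y[X]$ for a diagram with a share $X$, and $D^\mu=Y[X^\mu]$ for its mutant.
Mutation takes $4$-term relations inside the share to $4$-term relations. Hence
Lemma~\ref{normal} gives expansions in $\cA_k$ with the same coefficients:
\begin{equation}\label{expand}
D=\sum\pm\, Y[I_1I_2P],\qquad D^\mu=\sum\pm\, Y[(I_1I_2P)^\mu].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{perm}]
First let $k=1$. We claim that every diagram equals its reverse in $\cM_1$. Cut the
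string just after the first chord end and apply Lemma~\ref{normal} with $m=1$. The
diagram becomes a combination of products $I_1I_2P$ in which $I_1$ and $I_2$ have fewer
chords. These equal their reverses by induction, and reversing $P$ is a mutation of a
permutation share. The claim follows. Now slide $I_1,I_2$ out of the share in
\eqref{expand}. We see that $D=D^\mu$ in $\cM_1$ for every mutation, and
Theorem~\ref{reduced} finishes this case.

For general $k$, use the coproduct $D\mapsto\sum_U D_U\otimes D_{U^c}$, where $U$ runs
over the sets of chords and $U^c$ is the complement. It descends to $\cM_k$, because
erasing chords from a permutation share leaves a permutation share. Thus $\cA_k$ and
$\cM_k$ are connected graded bialgebras, and have an antipode $S$. Put $\rho(D)=0$ if
$D$ has a mixed chord, and $\rho(D)=D$ otherwise. This respects both kinds of
relations and defines a bialgebra endomorphism with central image. Set
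$$
\pi(D)=\sum_U S(\rho(D_U))\,D_{U^c},\qquad\text{so that}\qquad
D=\sum_U\rho(D_U)\,\pi(D_{U^c}).
$$
The map $\pi$ is multiplicative, since the image of $\rho$ is central. It fixes the
diagrams all of whose chords are mixed, and it kills the nonempty diagrams without
mixed chords. Consequently it kills every diagram with a nonempty isolated piece.

Apply $\pi$ to \eqref{expand}. Only the terms with empty $I_1$ and $I_2$ survive, so
$\pi(D)=\pi(D^\mu)$ in $\cM_k$ for every mutation. By Theorem~\ref{reduced}, the
element $\pi(D)\in\cM_k$ depends only on $\ov\Gamma(D)$. By the case $k=1$, the element
$\rho(D)\in\cM_k$ depends only on $\Gamma(D)$. Finally, $\Gamma(D_U)$ is the subgraph
of $\Gamma(D)$ induced on $U$. Hence each term of $\sum_U\rho(D_U)\pi(D_{U^c})$ is
determined by $\Gamma(D)$.
\end{proof}

\subsection{Diagrams on several circles}\label{s:circles}

Contracting the chords turns a diagram $D$ on circles into a $4$-valent directed graph
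with a pairing of incoming and outgoing edges at each vertex. Let $D^U$ be the diagram
obtained by switching the pairing at the chords of a set $U$. The set $U$ is {\it
feasible} if $D^U$ has just one circle in each connected component. The {\it
delta-matroid} of $D$ is its set of chords together with the family of feasible sets.

A share may now contain whole circles besides its two arcs; they are reversed whenever
the arcs are. The next lemma adapts the theorem of Moffatt and Oh~\cite{MO}, and their
proof, to a fixed number of oriented circles.

\begin{lemma}\label{delta}
Two diagrams on $k$ circles have isomorphic delta-matroids if and only if they are
related by mutations.
\end{lemma}

\begin{proof}
A mutation reglues the four ends of a share by a fixed point free involution,
reversing the share if necessary. It preserves the number of circles and commutes with
$D\mapsto D^U$. The feasible sets are those minimizing the number of circles of $D^U$,
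so they are preserved.

Conversely, let $D$ and $D'$ have the same delta-matroid. Suppose two connected
components of a diagram carry chords. The first one, cut open at a point, forms a share
with an empty arc of the second. Exchanging the two arcs merges the components and
leaves a bare circle. So we may assume that each of $D,D'$ consists of a connected
diagram and some bare circles. The number of circles in the connected part is one more
than the least size of a feasible set, so it is the same for $D$ and $D'$.

Choose a feasible $U$. In each of $D^U$ and $D'^U$ all chords lie on one circle, and
$u,v$ cross exactly when the symmetric difference $U\triangle\{u,v\}$ is feasible. By
Lemma~\ref{circle} these two diagrams are related by mutations. Switching back at $U$
gives the required sequence.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $D=Y[X]$ have as many chords as the order of $v$. Choose a singular tangle in a
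ball with chord diagram $X$. Complete it outside the ball to a singular string link, or
link, $L$ with diagram $D$. The three half-turns give singular objects $L^\mu$ whose
diagrams are the three mutants $D^\mu$. Corresponding resolutions of $L$ and $L^\mu$ are
mutants. They have the same signs, since the orientations in the ball are either all
preserved or all reversed. If $v$ is preserved by mutations, then $w(D)=w(D^\mu)$. Now
(b) follows from Theorem~\ref{reduced}, and (c) from Lemma~\ref{delta}.

If $X$ is a permutation share, each arc of the singular tangle is embedded. Changing
crossings of each arc with itself, we may choose both arcs unknotted. Then all the
mutations just used are unknotted. Under the hypothesis of (a), $w$ therefore factors
through $\cM_k$, and Theorem~\ref{perm} applies.

For the converse we begin with Le's argument. We use the standard properties of the
Kontsevich integral of parenthesized tangles~\cite{CDM,LM}: it is multiplicative under
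composition and juxtaposition, it is group-like, and it is compatible with deleting and
reversing components. Isotope $L$ so that the mutated tangle $T$ lies in a small
vertical cylinder, with two endpoints on each base, and the mutation is the half-turn
about the axis. Then $Z(L)$ is obtained by inserting $Z(T)$, as a share, into a series
determined by the exterior of the cylinder. The half-turn $z\mapsto-z$ preserves the
forms $d\log(z-z')$ defining the integral. Reversing all of $T$ introduces no sign,
because the number of chord ends is even. Hence $Z(L^\mu)$ is obtained from $Z(L)$ by
mutating this share term by term. This proves the converses of (b) and (c).

Now let the mutation be unknotted, and let $w$ depend only on $\Gamma$. If the half-turn
takes each arc to itself, the mutation of diagrams preserves all labels, hence $\Gamma$,
and we are done. Otherwise both arcs join the two bases. Regard $Z(T)$ as a series in
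$\cA_2\otimes\C$ modulo the one-term relation. Since it is group-like, $\rho(Z(T))$ is
the product of the integrals of the two arcs taken separately. The arcs are unknotted,
so $\rho(Z(T))=1$ and
$$
\pi(Z(T))=S(\rho(Z(T)))\,Z(T)=Z(T).
$$
By Lemma~\ref{normal}, the image of $\pi$ in $\cA_2$ is spanned by permutation shares.
Thus $Z(T)$ is a series of permutation shares. Their mutations preserve $\Gamma$, so
$w(Z(L))=w(Z(L^\mu))$. \qed

\medskip
Subtracting canonical invariants one order at a time, we get a description of all
complex finite order invariants preserved by the mutations in (a), (b) or (c). They are
the finite sums of canonical invariants whose weight systems have the corresponding
property.

\section{Lie algebra weight systems and $4$-invariants}\label{s:Lie}

In this section graphs are simple, chord diagrams lie on one circle, and the ground
field is $\C$. For distinct vertices $A,B$ of a graph $G$, let $G'_{AB}$ be obtained by
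switching the adjacency of $A$ and $B$. Let $\widetilde G_{AB}$ be obtained by switching
the adjacency of $A$ to every neighbor $C\ne A$ of $B$. A {\it $4$-invariant} is a graph
invariant $f$ satisfying
$$
f(G)-f(G'_{AB})=f(\widetilde G_{AB})-f\bigl((\widetilde G_{AB})'_{AB}\bigr).
$$
Graphs modulo these relations span Lando's {\it $4$-bialgebra}
$\cF=\bigoplus\cF_n$, graded by the number of vertices~\cite{L}. Its product is disjoint
union. Its coproduct is dual to the convolution
$(f*g)(G)=\sum_U f(G_U)g(G_{U^c})$, where $G_U$ is the subgraph induced on $U$. Taking
intersection graphs is a bialgebra homomorphism from chord diagrams to $\cF$.

Let $\cP_n$ be the quotient of $\cF_n$ by the span of disconnected graphs. By the
Milnor--Moore theorem, $\cF$ is a polynomial algebra with $\dim\cP_n$ generators in
degree $n$, and its graded dual is generated by the spaces $\cP_n^*$. The dimensions
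were known only for small $n$ (see~\cite{So,Ka}). Put
$$
p_1,\dots,p_5=1,1,1,2,3,\qquad p_n=\lfloor 5n/2\rfloor-10\quad(n\ge6).
$$
Let $K_{l,m}^{(j)}$ be the complete bipartite graph $K_{l,m}$ with $j$ leaves attached
to one vertex of the first part.

\begin{theorem}\label{structure}
We have $\dim\cP_n=p_n$. The algebra $\cF$ is freely generated by the one-vertex graph
$K_1$ and the graphs
$$
K_{1,1}^{(j)},\quad K_{2,m}^{(j)}\ (m\ge2),\quad K_{3,m}^{(j)}\ (m\ge3),\quad
K_{m,m}^{(j)}\ (m\ge4),\qquad j\ge0 .
$$
In particular, $\cF$ is spanned by intersection graphs.
\end{theorem}

We first bound $\dim\cP_n$ from above. Then we construct enough $4$-invariants to show
that the listed graphs are independent.

\subsection{The Fourier transform of the $4$-term relation}

Fix a set of $n$ vertices, and let $\langle G,H\rangle$ be the number of common edges of
two graphs on this set. Every function on such graphs has a unique expansion
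$$
f(G)=\sum_H\widehat f(H)\,(-1)^{\langle G,H\rangle},
$$
and $f$ is invariant under isomorphisms if and only if $\widehat f$ is. Call the move
$H\mapsto\widetilde H_{BA}$ a {\it slide} if $A$ and $B$ are adjacent in $H$.

\begin{lemma}\label{fourier}
A graph invariant $f$ is a $4$-invariant if and only if $\widehat f$ is preserved by
slides.
\end{lemma}

\begin{proof}
We have
$$
f(G)-f(G'_{AB})=2\sum_{H\ni AB}\widehat f(H)(-1)^{\langle G,H\rangle}.
$$
Modulo $2$, both $\langle\widetilde G_{AB},H\rangle$ and
$\langle G,\widetilde H_{BA}\rangle$ equal
$\langle G,H\rangle+\sum_{C\ne A,B}G_{BC}H_{AC}$, where $G_{BC}$ and $H_{AC}$ are entries
of the adjacency matrices. The map $H\mapsto\widetilde H_{BA}$ is an involution of the
set of graphs containing the edge $AB$. So the right-hand side of the $4$-term relation
is
$$
2\sum_{H\ni AB}\widehat f(\widetilde H_{BA})(-1)^{\langle G,H\rangle}.
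$$
Comparing coefficients proves the lemma.
\end{proof}

Thus $\dim\cF_n$ is the number of graphs on $n$ vertices up to slides and isomorphisms.
Slides preserve the connected components, so such a class is a multiset of classes of
connected graphs. Comparing Hilbert series, we find that $\dim\cP_n$ is the number of
classes of connected graphs.

These classes were determined by Brown and Humphries~\cite{BH} and Janssen~\cite{J} in
the study of symplectic transvections; see~\cite[Sec.~2]{Se}. We use the list of normal
forms given in~\cite[Theorem 1]{ACEB}, where slides are called contractions.

\medskip
{\it Slides take every connected graph with at least three vertices to one of the
following trees:
\begin{itemize}
\item a path on at least three vertices, with any number of extra leaves attached to its
second vertex;
\item a union of paths (legs) issuing from one vertex, with at least one leg of length
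$1$, at least one leg of length $2$, and at most one longer leg, of length $3$ or $4$.
\end{itemize}}

There are $n-2$ trees of the first kind with $n$ vertices. For $n\le5$ the second kind
adds nothing new. For $n\ge6$ it adds $\lfloor n/2\rfloor-2$ trees with no long leg and
at least two legs of length $2$, and
$\lfloor(n-5)/2\rfloor+\lfloor(n-6)/2\rfloor=n-6$ trees with a long leg. Therefore
\begin{equation}\label{upper}
\dim\cP_n\le p_n .
\end{equation}

\subsection{Three families of $4$-invariants}

Let $E$ be a finite vector space over $\F_2$ with an alternating form $\omega$. Let
$R\subset E$ be a subset such that $x+y\in R$ whenever $x,y\in R$ and $\omega(x,y)=1$. Put
$$
f_R(G)=\sum_{x\colon V(G)\to R}\ \prod_{\text{edges }uv}(-1)^{\omega(x_u,x_v)} .
$$
This invariant is multiplicative under disjoint union. The coefficient $\widehat f_R(H)$
counts the maps $x$ for which $\omega(x_u,x_v)$ is the adjacency matrix of $H$. If $AB$
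is an edge of $H$, replacing $x_B$ by $x_A+x_B$ is a bijection onto the maps counted by
$\widehat f_R(\widetilde H_{BA})$. By Lemma~\ref{fourier}, $f_R$ is a $4$-invariant.

We need three examples. Let $G$ have $n$ vertices and adjacency matrix $M$ over $\F_2$.
In the first two, $N=2^r$, $E=\F_2^r\oplus\F_2^r$, and $\omega$ is the polarization of
$Q(p,q)=p\cdot q$.
\begin{itemize}
\item[(i)] For $R=E$ we get $f_R=N^na$, where $a(G)=N^{\corank M}$.
\item[(ii)] For $R=\{Q=1\}$ we get $f_R=(N/2)^nb$, where
$$
b(G)=\sum_{U\subset V(G)}(-1)^{|U|}N^{\corank(M+1_U)}
$$
and $1_U$ is the diagonal matrix with ones at $U$.
\item[(iii)] Let $E$ consist of the even subsets of $\{1,\dots,N\}$, with
$\omega(x,y)=|x\cap y|\bmod2$, and let $R$ consist of the two-element subsets. Put
$s=f_R$.
\end{itemize}
The formulas in (i) and (ii) follow from the identity
$\sum_{p,q\in\F_2^n}(-1)^{p^{T}Mq}=2^{n+\corank M}$, valid for any square matrix; in (ii)
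one writes the indicator of $R$ as $(1-(-1)^Q)/2$. Grouping the maps in (iii) by the size
of $\bigcup x_u$ shows that $s(G)$ is a polynomial in $N$. So $a,b,s$ are multiplicative
$4$-invariants with values in $\C[N]$. The first two are known~\cite{M0,So}, and $s$ at
$N=3$ is, up to normalization, the invariant of~\cite{FK}.

In each example there are matrices $\sigma_x$, $x\in R$, with $\sigma_x^2=1$ and
$\sigma_x\sigma_y=(-1)^{\omega(x,y)}\sigma_y\sigma_x$, which form an orthonormal basis of
a Lie algebra for the normalized trace form. In (i) they are the tensor products of $r$
identity or Pauli matrices, a basis of $\gl(N)$. In (ii) they are the skew-symmetric ones
among these, a basis of $\so(N)$. In (iii) they are the products
$\sqrt{-1}\,\gamma_i\gamma_j$ of Dirac matrices, a basis of $\so(N)$ in the spin
representation. If each chord $u$ of a diagram carries $\sigma_{x_u}$ at both ends, the
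product around the circle is $\prod(-1)^{\omega(x_u,x_v)}$, taken over the crossing pairs.
Hence $a,b,s$ induce the three families of weight systems in Theorem~\ref{four}, up to
rescaling the invariant forms. In (i) and (ii) this extends from $N=2^r$ to all $N$,
because these weight systems are polynomial in $N$.

For a multiplicative $f$, consider its convolution logarithm
$$
\ov f(G)=\sum_{\{U_1,\dots,U_j\}}(-1)^{j-1}(j-1)!\,f(G_{U_1})\cdots f(G_{U_j}),
$$
the sum over the partitions of $V(G)$. It vanishes on disconnected graphs. We obtain a
linear map
$$
\Phi=(\ov a,\ov b,\ov s)\colon\ \cP_n\to\C[N]^3 .
$$
We shall use the operation of adding a leaf, which was studied in this setting
in~\cite{Ka}.

\begin{lemma}\label{leaf}
If $G$ has at least two vertices and $G^+$ is obtained from it by attaching a leaf, then
$\Phi(G^+)=\tau\Phi(G)$, where $\tau=-\operatorname{diag}(N,\ N-2,\ 4(N-2))$.
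\end{lemma}

\begin{proof}
Suppose that for each $x\in R$ there are exactly $d$ elements $y\in R$ with
$\omega(x,y)=1$. Summing over the value at the leaf gives
$f_R(G^+)-f_R(G\sqcup K_1)=-2d\,f_R(G)$ for every nonempty $G$. In
$\ov{f_R}(G^+)-\ov{f_R}(G\sqcup K_1)$, only the partitions with the leaf and its neighbor
in one block contribute. Hence $\ov{f_R}(G^+)=-2d\,\ov{f_R}(G)$.

In (ii) we have $d=N(N-2)/4$, and in (iii) we have $d=2(N-2)$. In (i), write
$f_E=f_{E\setminus0}*f_{\{0\}}$. The second factor is identically $1$, so its logarithm
vanishes on graphs with at least two vertices. For the first factor $d=N^2/2$. It remains
to divide by the normalizing factors in (i) and (ii).
\end{proof}

At $N=2$ the sets $R$ in (ii) and (iii) have one element, so $b$ and $s$ are identically
$1$. Therefore $\ov b$ and $\ov s$ are divisible by $N-2$ in degrees $n\ge2$. It follows
that the three functionals
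$$
\alpha=\ov a\,\big|_{N=0},\qquad
\beta=\frac{d\ov b}{dN}\Big|_{N=2},\qquad
\delta=\frac{d\ov s}{dN}\Big|_{N=2}
$$
vanish on $\tau\Phi(\cP_{n-1})$ for $n\ge3$.

\begin{lemma}\label{values}
Let $l,m\ge2$. Then $\alpha(K_{l,m})\ne0$ if and only if $l=m$, and
$$
\beta(K_{l,m})=(-2)^{l+m-2},\quad
\delta(K_{2,m})=-\frac{16^m}2,\quad
\delta(K_{3,m})=\frac{11\cdot16^m-3\cdot48^m}2 .
$$
\end{lemma}

\begin{proof}
Passing to the series $\sum_{l,m\ge0} f(K_{l,m})\,x^ly^m/(l!\,m!)$ turns convolution into
multiplication. For $l,m\ge1$ the adjacency matrix of $K_{l,m}$ has rank $2$. So the
series of $a$ is
$$
e^{N(x+y)}\bigl(1+(N^{-2}-1)(1-e^{-Nx})(1-e^{-Ny})\bigr),
$$
and that of $\ov a$ is
\begin{equation}\label{aseries}
\log(1+xy)+N(x+y)\Bigl(1-\frac{xy}{2(1+xy)}\Bigr)+O(N^2).
\end{equation}
This proves the assertion about $\alpha$.

Let $f$ be $b$ or $s$. Put $\kappa=f(K_1)$ and
$f^\circ(G)=\sum_U(-\kappa)^{|U^c|}f(G_U)$. In degrees at least $2$, the logarithms of $f$
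and $f^\circ$ agree. On nonempty graphs $f^\circ$ is divisible by $N-2$. Hence
$\ov f\equiv f^\circ$ modulo $(N-2)^2$ in these degrees, and it suffices to differentiate
$f^\circ$.

In (ii), put $\theta(z)=\frac2N\sum_{y\in R}(-1)^{\omega(z,y)}$. Then
$\theta(0)=N-1=\kappa$, and $\theta(z)=-(-1)^{Q(z)}$ for $z\ne0$. Fourier inversion on $E$
gives
$$
b(K_{l,m})=N^{-2}\sum_{z,z'\in E}\theta(z)^m\,\theta(z')^l\,(-1)^{\omega(z,z')}
\qquad(l,m\ge0).
$$
To get $b^\circ$, replace $\theta$ by $\theta-\kappa$. This function is $0$ at $0$, is $2-N$
on $R$, and is $-N$ on the remaining set $R'$, which has $(N-1)(N+2)/2$ elements. The sums
of $(-1)^\omega$ over $R\times R$, $R\times R'$ and $R'\times R'$ are the polynomials
$|R|N/2$, $-|R'|N/2$ and $|R'|(N-2)/2$. For $l,m\ge2$ only the last one contributes to first
order at $N=2$:
$$
b^\circ(K_{l,m})\equiv\tfrac14(-N)^{l+m-2}(N-1)(N+2)(N-2)\pmod{(N-2)^2}.
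$$
This gives $\beta$.

In (iii), $\kappa=\binom N2$, and $\sum_{y\in R}(-1)^{\omega(z,y)}=\kappa+2h(h-N)$ for a set
$z$ of size $h$. Therefore
$$
s^\circ(K_{l,m})=\sum_{j=0}^l\binom lj(-\kappa)^{l-j}
\sum_{x_1,\dots,x_j\in R}\bigl(2h(h-N)\bigr)^m,\qquad h=|x_1+\dots+x_j| .
$$
Since $m\ge2$, the terms with $h=0$ or $2$ vanish modulo $(N-2)^2$. Put
$q=\binom N2\binom{N-2}2$. There are $q$ pairs with $h=4$. There are
$q\,(2(N-2)+4(N-4))$ triples with $h=4$, and $q\binom{N-4}2$ triples with $h=6$. At $N=2$ we
have $\kappa=1$, $q=0$ and $dq/dN=-1/2$. So $\delta(K_{2,m})=-\frac12\,16^m$ and
$\delta(K_{3,m})=-\frac12\bigl((-8-3)16^m+3\cdot48^m\bigr)$.
\end{proof}

\subsection{Proof of Theorems~\ref{structure} and~\ref{four}}

We show by induction on $n\ge2$ that the graphs with $n$ vertices listed in
Theorem~\ref{structure} have linearly independent images under $\Phi$. For $n=2$ we have
$\ov a(K_{1,1})=1-N^2\ne0$.

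Let $n\ge3$. Since $\tau$ is injective, Lemma~\ref{leaf} and the induction hypothesis show
that the graphs with $j\ge1$ have independent images. The functionals $\alpha,\beta,\delta$
vanish on them. It remains to check that the graphs with $j=0$ give independent vectors
$(\alpha,\beta,\delta)$.

For $n=3$ there are no such graphs. For $n=4,5$ there is only $K_{2,n-2}$, and $\beta\ne0$ on
it. For $n\ge6$, the functional $\beta$ takes the same nonzero value on $K_{2,n-2}$ and
$K_{3,n-3}$, whereas
$$
\delta(K_{3,n-3})-\delta(K_{2,n-2})=\tfrac12\,16^{n-3}(27-3^{n-2})\ne0 .
$$
For even $n\ge8$ there is also $K_{n/2,n/2}$, and it is the only one of the three on which
$\alpha\ne0$. This completes the induction.

Counting the graphs added at each step, we see that the list has $p_n$ graphs with $n$
vertices. By \eqref{upper} they form a basis of $\cP_n$, so they freely generate $\cF$.
Complete bipartite graphs are intersection graphs, and this property survives adding leaves
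and taking disjoint unions. Theorem~\ref{structure} follows, and so does uniqueness in
Theorem~\ref{four}.

We have also shown that $\Phi$ is injective on $\cP_n$; for $n=1$ this is obvious. Hence the
values of $\ov a,\ov b,\ov s$ at integers $N\ge3$ span $\cP_n^*$. They are polynomials in the
homogeneous components of $a,b,s$. These components therefore generate the graded dual of
$\cF$, and pulling back to chord diagrams proves Theorem~\ref{four}. \qed

\subsection{Application to the $\sL(2)$ weight system}

Let $w_c$ be the $\sL(2)$ weight system with Casimir value $c$. We normalize it as
in~\cite{CL}: one chord has value $c$, and adding a leaf multiplies the value by $c-1/2$.
Chmutov and Lando proved that $w_c$ depends only on the intersection graph, and asked whether
it comes from a $4$-invariant. Krasilnikov~\cite{Kr} showed that it does in degrees up to $8$.
We recall an announcement of a negative answer in general by D.~Fomichev, M.~Karev,
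F.~Pavutnitskiy and S.~Usanov, leaving one value of $c$ conjectural. We have not been able to
consult it, and we claim no priority for the ``only if'' part below.

\begin{theorem}
The weight system $w_c$ is induced by a $4$-invariant if and only if
$c\in\{0,\ 3/8,\ 1,\ -3/32\}$.
\end{theorem}

\begin{proof}
The value $c=0$ corresponds to the trivial representation. The values $3/8$ and $1$ correspond
to the spin and standard representations of $\so(3)$.

For the fourth value, let $W$ be a superspace with an even nondegenerate supersymmetric form.
Embed $\mathfrak{osp}(W)=\Lambda^2W$ in the Clifford algebra of $W$, and take the scalar part
of the element assigned to a chord diagram. By Wick's formula, this is a combination of
complete contractions of the form with its inverse, with coefficients independent of $W$. So it
is a universal polynomial in the superdimension of $W$. Taking $W$ even identifies this
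polynomial with $s$, up to rescaling the form. Now take $W$ of dimension $(0|2)$. Then
$\mathfrak{osp}(W)=\sL(2)$, and the Clifford algebra is the Weyl algebra, in which the Casimir
element is a scalar. Thus $s$ at $N=-2$ induces a rescaled $w_c$. Its one-chord value is $3$ and
its leaf factor is $19$, whence $c=-3/32$.

It remains to show that at most four values are possible. By \eqref{aseries} and
Lemma~\ref{leaf}, the coefficient of $N$ in $\ov a$ is $1440$ on $K_{4,5}$ and $144$ on
$K_{4,4}^{(1)}$. It is zero on the other basis graphs of $\cP_9$. So in $\cP_9$
\begin{equation}\label{nine}
K_{4,5}=10\,K_{4,4}^{(1)}+\bigl(\text{a combination of graphs }K_{l,m}^{(j)}
\text{ with }l\le3\bigr).
\end{equation}

Let $e_i$ be an orthonormal basis of $\sL(2)$, and put $t=-\sum e_i\otimes e_i$ in
$U(\sL(2))^{\otimes2}$. Let $\varepsilon(X\otimes Y)=XS(Y)$, where $S$ is the antipode. Let $L$
be $-\frac12\sum(\operatorname{ad}e_i)^2$ acting on the first factor. Since
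$\sum e_iXe_i=cX-\frac12\sum[e_i,[e_i,X]]$, we have
$w_c(K_{l,m})=\varepsilon((c+L)^mt^l)$. The series of $w_c$ is therefore
$e^{cy}\varepsilon(e^{yL}e^{xt})$.

The central element $\varepsilon(L^mt^l)$ has filtration degree at most $2l$, so it has degree
at most $l$ in $c$. On symbols, $L$ acts as one quarter of the spherical Laplacian, since its
eigenvalue in spin $j$ is $-j(j+1)/4$. Hence the coefficient of $c^l$ is
$(\cL^m\xi^l)|_{\xi=1}$, where $\cL=\frac14\partial_\xi(1-\xi^2)\partial_\xi$. It follows that
$\ov w_c(K_{l,m})$ has degree at most $l$ in $c$ for $l\ge1$, and that the coefficients of $c^l$
have the series $\log\bigl(e^{y\cL}e^{x\xi}|_{\xi=1}\bigr)$.

Put $\eta=\xi-1$, $u=-y/2$ and $z=xu$. From
$-2\cL\eta^k=k^2\eta^{k-1}+\binom{k+1}2\eta^k$ we get
$$
e^{y\cL}\eta^k\big|_{\eta=0}=k!\,u^k\Bigl(1+\frac{k(k+2)}6\,u+O(u^2)\Bigr).
$$
Expanding in $z$ and $u$, we find that the series in question is
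$$
x-\log(1-z)+\frac u6\sum_{k\ge1}(2k+1)z^k+O(u^2).
$$
So the coefficient of $c^4$ in $\ov w_c$ is $9$ on $K_{4,4}$ and $-135$ on $K_{4,5}$. As in
Lemma~\ref{leaf}, adding a leaf multiplies $\ov w_c$ by $-1/2$.

If $w_c$ is induced by a $4$-invariant, the latter is multiplicative by
Theorem~\ref{structure}, so $\ov w_c$ respects \eqref{nine}. This is a polynomial equation for
$c$ of degree $4$, with leading coefficient $-135+45\ne0$. It has at most four roots.
\end{proof}

\end{document}
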